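\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=1cm}

\title[Extinction of singular fractional diffusion]{The exact rate and the profile of extinction of singular fractional diffusion}
\author{Claude}
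\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K67, 35R11, 35B40, 35C06}
\keywords{Fractional $p$-Laplacian, rate of extinction, anomalous exponent, intersection comparison}

\begin{document}

\begin{abstract}
We study the equation $u_t+(-\Delta)_p^su=0$, $1<p<2$, near the extinction time $T$. For every $p<2N/(N+s)$ we prove that there is a unique symmetric decreasing self-similar solution of the second kind with a bounded integrable profile. It describes the extinction of symmetric decreasing solutions in $\R^N$, and also in a ball when $p<2N/(N+2s)$. For $p>2N/(N+2s)$ all non-negative solutions in a ball vanish with the same separable profile. In particular, the supremum of a symmetric decreasing solution in a ball decays like $(T-t)^{1/(2-p)}$ if and only if $p>2N/(N+2s)$. The proofs rest on a one-crossing principle, which replaces Sturm's zero number for this nonlocal equation.
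\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

\subsection{Heuristics}
A singular diffusion can empty its domain in a finite time $T$. One then wants to know how fast the solution disappears, and with what shape. The equation $u_t+(-\Delta)_p^su=0$ is invariant under two independent dilations. Dimensional analysis therefore allows solutions $(T-t)^\alpha F(x/(T-t)^\beta)$ for all exponents on the line
\begin{equation}\label{line}
(2-p)\alpha+ps\beta=1.
\end{equation}
Separation of variables gives $\beta=0$ and $\alpha=1/(2-p)$. When the diffusion is very singular, mass escapes to infinity, and no conservation law selects a point of \eqref{line}. The exponents must then be found together with $F$, as a nonlinear eigenvalue. Such exponents are called \emph{anomalous}, and the self-similarity is said to be of the \emph{second kind}.

\subsection{Framing of the Topic and Main Results}
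Let $N\ge2$, $s\in(0,1)$, $p\in(1,2)$, and
\[(-\Delta)_p^su(x)=2\,{\rm P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+ps}}\,dy.\]
Throughout, a domain $\Omega$ is either $\R^N$ or a ball $B$ centered at the origin. We consider
\begin{equation}\label{cdp}
\begin{cases}
u_t+(-\Delta)_p^su=0&\text{in }\Omega\times(0,\infty)\\
u=0&\text{in }\Omega^c\times(0,\infty)\\
u(\cdot,0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
in the sense of Definition \ref{sol}. A function is \emph{symmetric decreasing} if it is non-negative, radial and non-increasing in $|x|$. Set
\[p_c=\frac{2N}{N+2s},\qquad p_*=\frac{2N}{N+s},\qquad \mu=\frac1{2-p},\qquad q=\frac{N(2-p)}{ps}.\]
Cassanello, Ciani and Iannizzotto \cite[Theorem 1.6]{CCI} proved that the local mass of a non-negative solution is $O((T-t)^\mu)$. For $p>p_*$ they obtained the same bound for the local supremum, up to a tail term. Our first two results give the true rate below $p_*$.

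\begin{theorem}\label{prof}
{\rm (Anomalous exponents)} Let $1<p<p_*$. There exist exactly one pair $(\alpha,\beta)$ satisfying \eqref{line} and one symmetric decreasing $F\in L^1(\R^N)$ with $\|F\|_\infty=1$ such that
\[U(x,t)=(1-t)^\alpha F\big(x(1-t)^{-\beta}\big)\]
is a solution in $\R^N\times(0,1)$. The profile $F$ is positive and continuous, and
\[0<\alpha<\mu\ \text{ if }p<p_c,\qquad \alpha=\mu\ \text{ if }p=p_c,\qquad\alpha>\mu\ \text{ if }p>p_c.\]
\end{theorem}

\begin{theorem}\label{whole}
{\rm (Extinction in $\R^N$)} Let $1<p<p_*$, $\Omega=\R^N$, and let $u_0\in L^2\cap L^q$ be symmetric decreasing and nonzero. Then $u$ has a finite extinction time $T$, and there exists $A>0$ such that
\begin{equation}\label{conv}
(T-t)^{-\alpha}u\big((T-t)^\beta y,t\big)\longrightarrow AF\big(A^{\frac{2-p}{ps}}y\big)\quad\text{as }t\to T^-,\text{ uniformly in }y\in\R^N.
\end{equation}
In particular $(T-t)^{-\alpha}\|u(t)\|_\infty\to A$.
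\end{theorem}

In a ball, all non-negative solutions considered below have a finite extinction time $T$, and the threshold is $p_c$.

\begin{theorem}\label{ball}
{\rm (Extinction in a ball)} Let $\Omega=B$, and let $u_0\in L^2(B)$ be non-negative and nonzero.
\begin{enumerate}
\item If $p<p_c$ and $u_0\in L^q(B)$ is symmetric decreasing, then \eqref{conv} holds for some $A>0$, with the same $\alpha$, $\beta$, $F$.
\item If $p=p_c$, then $(T-t)^{-\mu}\|u(t)\|_\infty\to\infty$.
\item If $p>p_c$, then $(-\Delta)_p^sf=\mu f$ has exactly one positive solution $f\in W_0^{s,p}(B)$, and $(T-t)^{-\mu}u(t)\to f$ in $L^\infty(B)$.
\end{enumerate}
\end{theorem}

No symmetry is assumed in (ii) and (iii). The common source of these results is the following principle. Let $\cC$ be the set of radial $w\in L^2(\R^N)$ for which there exists $r\in[0,\infty]$ such that
\begin{equation}\label{cone}
w(x)\le\frac1{|B_{|x|}|}\int_{B_{|x|}}w\quad\text{if }|x|<r,\qquad w(x)\le0\quad\text{if }|x|>r.
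\end{equation}
This is a closed, non-convex cone. For $w\in\cC$ the function $\rho\mapsto\int_{B_\rho}w$ changes sign at most once.

\begin{theorem}\label{cross}
{\rm (One-crossing principle)} Let $1<p<2$, and let $u,v$ solve \eqref{cdp} in domains $\Omega_1\subseteq\Omega_2$, respectively, with symmetric decreasing data. If $u_0-v_0\in\cC$, then $u(t)-v(t)\in\cC$ for all $t>0$. More generally, the $L^2$-distance of $u(t)-v(t)$ from $\cC$ is non-increasing.
\end{theorem}

\subsection{Novelty and Significance}
Finite time extinction for this equation is proved in \cite{AABP,CCI} for bounded domains. In $\R^N$, V\'azquez \cite{V1} described the asymptotics for $p>p_*$, where mass is conserved. For $p<p_*$ he found unbounded separable solutions and conditions for extinction \cite{V1,V2}. The Harnack estimates of \cite{CCI} have since been developed further in \cite{CDS,SSY}. We know of no earlier construction of a bounded extinction profile in $\R^N$ for $p\ne p_c$, and of no earlier determination of the rate of extinction below $p_*$.

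Our model is the theory of the local fast diffusion equation. There, anomalous profiles were found by King \cite{K} and Peletier and Zhang \cite{PZ}, and Galaktionov and Peletier \cite{GP} proved that they attract radial solutions. For the profiles of the local $p$-Laplacian see \cite{BV,ISV}. That theory uses phase planes and Sturm's zero number. Neither is available here, since jumps can create new sign changes (compare \cite{KM}). The closest nonlocal results are the oscillation theorems for second radial eigenfunctions of $(-\Delta)^s+V$ \cite{FLS,FW}. They are linear and stationary, use the harmonic extension, and give uniqueness of ground states. Theorem \ref{cross} applies to time-dependent solutions of a nonlinear equation, and Theorem \ref{ball} (iii) needs no minimality assumption.

\subsection{The Method}
The difference of two symmetric decreasing solutions solves a linear equation. Because $p<2$, its kernel is a superposition of indicator functions of products of an annulus with itself. The linear flow thus consists of averaging over annuli, and each such averaging preserves $\cC$. We quantify this: a difference close to $\cC$ either enters $\cC$ in finite time or becomes small. As a consequence, suitable dilations of two solutions must synchronize. Applied to a solution and its time shift, this produces the profile.

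The required compactness comes from barriers for the mass function, together with a spreading argument of Fisher--KPP type \cite{AW}. We also use the monotone quotient of Berryman and Holland \cite{BH}. The hypergeometric form of the radial kernel was exploited in \cite{FV,FW}, and comparison for radial mass functions appears in \cite{BKZ,FV}. The dynamical argument is inspired by the theory of cones of rank two \cite{S} and by the squeezing technique for travelling waves \cite{C}.

\subsection{Future Applications}
Three questions remain open. First, Theorems \ref{whole} and \ref{ball} (i) concern symmetric decreasing data only. Second, we treat the prototype kernel, while \cite{CCI} allows measurable ones. Third, we do not find the exact rate in a ball for $p=p_c$, where the analogy with \cite{GK} suggests a logarithmic correction.

\subsection{Structure of the paper}
Section \ref{sec2} collects basic facts and the representation of the kernel. Section \ref{sec3} proves Theorem \ref{cross}, and Section \ref{sec4} the compactness estimate. Theorems \ref{prof} and \ref{whole} are proved in Section \ref{sec5}, and Theorem \ref{ball} in Section \ref{sec6}. Two comparison arguments are postponed to Appendix \ref{app}.

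\subsection{Notation}
We write $\|\cdot\|_r$ for the $L^r$-norm and $J(z)=|z|^{p-2}z$. Functions on $\Omega$ are extended by zero. Positive constants $\gamma$ (large) and $c$ (small) may change from line to line. They depend on $N,p,s$ and on the parameters fixed in each statement.

\section{Preliminaries}\label{sec2}

Set
\[[u]^p=\iint_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy,\qquad
\langle\cL u,\varphi\rangle=\iint_{\R^{2N}}\frac{J(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+ps}}\,dx\,dy.\]

\begin{definition}\label{sol}
A solution of \eqref{cdp} is a map $u\in C([0,\infty),L^2(\Omega))$, locally Lipschitz for $t>0$, with $u(0)=u_0$, such that for a.e.\ $t$ we have $[u(t)]<\infty$ and $\int u_t\varphi+\langle\cL u,\varphi\rangle=0$ for all $\varphi\in L^2(\Omega)$ with $[\varphi]<\infty$.
\end{definition}

This is the gradient flow of the convex, lower semicontinuous functional $[u]^p/p$ in $L^2(\Omega)$. By \cite[Ch.\ III]{Br}, each $f\in L^2(\Omega)$ generates a unique solution $u(t)=S_t^\Omega f$, and for a.e.\ $t$
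\begin{equation}\label{en}
\tfrac{d}{dt}\|u\|_2^2=-2[u]^p,\qquad\tfrac{d}{dt}[u]^p=-p\|u_t\|_2^2,
\end{equation}
both functions being locally absolutely continuous for $t>0$. The maps $S_t^\Omega$ are order-preserving contractions of $L^2$ and do not increase any $L^r$-norm \cite{MRT,V1}. They preserve symmetric decreasing functions. Indeed, so does each implicit Euler step, by uniqueness of the minimizer and the rearrangement inequality of \cite[Theorem 9.2]{AL}. We denote by $T_\Omega(f)\in[0,\infty]$ the extinction time, and omit $\Omega$ when $\Omega=\R^N$.

\begin{proposition}\label{basic}
Let $f,g\in L^2(\Omega)$ be non-negative.
\begin{enumerate}
\item If $f,g\le K$, then $\|S_t^\Omega f-S_t^\Omega g\|_\infty\le\gamma t^{-N/(2ps)}\|f-g\|_2$.
\item If $\Omega=B$, then $S_t^Bf\le S_tf$. If $f$ is also symmetric decreasing, then $S_tf\le S_t^Bf+\|f\|_1/|B|$.
\item If $\lambda_2:=N(p-2)+2ps>0$, that is $p>p_c$, then $\|S_t^\Omega f\|_\infty\le\gamma t^{-N/\lambda_2}\|f\|_2^{2ps/\lambda_2}$.
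\item Along $u=S_t^\Omega f$, the quotient $Q=[u]^p/\|u\|_2^p$ is non-increasing before extinction, and $\frac d{dt}\|u\|_2^{2-p}=-(2-p)Q$. If $Q$ is constant, then $u(t)=(1-t/T_\Omega(f))_+^\mu f$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $w$ be the difference of the solutions. Since $J'\ge(p-1)K^{p-2}$ in $[-K,K]$, testing with $(w-k)_+$, $k\ge0$, and using the Sobolev inequality in $H^{ps/2}$ gives
\[\tfrac d{dt}\|(w-k)_+\|_2^2+c\|(w-k)_+\|_{2^\sharp}^2\le0,\qquad 2^\sharp=\tfrac{2N}{N-ps}.\]
The De Giorgi energies $E_n$, at levels $k(1-2^{-n})$ and after times $t(1-2^{-n})$, then satisfy $E_0\le\gamma\|f-g\|_2^2$ and $E_{n+1}\le\gamma^{n+1}t^{-1}k^{-2ps/N}E_n^{1+ps/N}$. Hence $E_n\to0$ when $k$ is the asserted bound.

(ii) Test with $(S_t^Bf-S_tf)_+$ and with $(S_tf-S_t^Bf-\|f\|_1/|B|)_+$. Both vanish outside $B$.

(iii) In $\R^N$ this is \cite[Lemma 3.1]{CCI} with $r=2$, $t_0=t$ and $\rho\to\infty$. In a ball use (ii).

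(iv) By \eqref{en}, $Q'=-p\|u\|_2^{-p-2}\big(\|u\|_2^2\|u_t\|_2^2-(\int uu_t)^2\big)\le0$. Equality forces $u_t$ to be parallel to $u$.
\end{proof}

We now regard radial functions as functions of the volume $m=|B_{|x|}|\in(0,\infty)$. This preserves all $L^r$-norms. We write
\[M_f(m)=\int_0^mf,\qquad\bar f(m)=\frac{M_f(m)}m,\qquad D_\lambda f(m)=\lambda^{1-\theta}f(\lambda m),\qquad\theta=1-\frac1q.\]
Note that $\theta<1$, and $\theta>0$ exactly when $p<p_*$. If $u$ is a solution in $\Omega$ and $k,\lambda>0$, then
\begin{equation}\label{scal}
k^{-\mu}D_\lambda u(kt)\ \text{ is a solution in the domain of volume }|\Omega|/\lambda.
\end{equation}
In particular $T_\Omega(Af)=A^{2-p}T_\Omega(f)$. Let $\cR$ be the convex cone of non-negative, non-increasing functions in $L^2(0,\infty)$, and for $K\ge1$ let
\[\cR_K=\{f\in\cR:\ \|f\|_1\le K,\ \|f\|_\infty\le K\}.\]
Its elements satisfy $f\le\bar f\le K\min\{1,1/m\}$. By Helly's theorem, $\cR_K$ is compact in $L^r$ for $1<r<\infty$.

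For radial functions, $|x-y|^{-N-ps}$ is replaced by its spherical mean $k_0$. For volumes $x<y$ this is a positive multiple of $y^{-1-ps/N}\,{}_2F_1\big(\frac{N+ps}2,1+\frac{ps}2;\frac N2;(x/y)^{2/N}\big)$, see \cite{FV}. Thus
\begin{equation}\label{series}
k_0(x,y)=\sum_{j\ge0}c_j\,x^{2j/N}y^{-1-(ps+2j)/N},\qquad c_j>0.
\end{equation}
Given non-increasing $u,v:(0,\infty)\to\R$, put $w=u-v$, $z_t=tu+(1-t)v$, and
\[k(x,y)=(p-1)k_0(x,y)\int_0^1|z_t(x)-z_t(y)|^{p-2}\,dt\in(0,\infty].\]
With the convention $\infty\cdot0=0$, we have
\begin{equation}\label{secant}
\big[J(u(x)-u(y))-J(v(x)-v(y))\big]k_0(x,y)=k(x,y)(w(x)-w(y)).
\end{equation}

\begin{lemma}\label{rep}
{\rm (Interval representation)} There is a measure $\nu$ on the bounded intervals $I\subset(0,\infty)$ such that
\[k(x,y)=\int\one_I(x)\one_I(y)\,\frac{d\nu(I)}{2|I|}\quad\text{for }x\neq y.\]
If $0\le u,v\le K$ and $\rho\ge1$, the intervals with left endpoint in $(\frac1{2\rho},\frac1\rho)$ and right endpoint in $(\rho,2\rho)$ have measure at least $c\rho^{-3}$.
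\end{lemma}
\begin{proof}
Call \emph{mixture} an integral of kernels $\one_I(x)\one_I(y)$ with respect to a positive measure. Products of mixtures are mixtures, because the intersection of two intervals is an interval. Each term of \eqref{series} is a non-decreasing function of $x$ times a function of $y$ decreasing to zero. So $k_0$ is a mixture of bounded intervals. For non-increasing $z$ the sets $\{\tau<z<\sigma\}$ are intervals, and
\[|z(x)-z(y)|^{p-2}=(2-p)(3-p)\iint_{\tau<\sigma}\one_{\{\tau<z<\sigma\}}(x)\one_{\{\tau<z<\sigma\}}(y)\,(\sigma-\tau)^{p-4}\,d\sigma\,d\tau.\]
Hence $k$ is a mixture of bounded intervals. The measure is the image of a $\sigma$-finite one, so Fubini's theorem applies to it. If $0\le z\le K$, the last mixture gives weight at least $K^{p-2}$ to the whole half-line. The term $j=1$ of \eqref{series} has density $cx^{2/N-1}y^{-2-(ps+2)/N}$ in the endpoints $x,y$. This gives the lower bound $c\rho^{-(ps+4)/N}\ge c\rho^{-3}$.
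\end{proof}

Define
\[C_I(f,g)=\int_Ifg-\frac1{|I|}\int_If\int_Ig,\qquad\cE(f)=\int C_I(f,f)\,d\nu=\iint k(x,y)(f(x)-f(y))^2\,dx\,dy.\]

\begin{lemma}\label{test}
Let $u,v\in\cR$ with $[u],[v]<\infty$, and let $\varphi\in L^2$ satisfy $C_I(w-\varphi,\varphi)\ge0$ for all $I$. Then $[\varphi]<\infty$ and
\[\langle\cL u-\cL v,\varphi\rangle=\cE(\varphi)+\int C_I(w-\varphi,\varphi)\,d\nu\ge0.\]
\end{lemma}
\begin{proof}
The hypothesis gives $C_I(\varphi,\varphi)\le C_I(w,w)$. So $\cE(\varphi)\le\cE(w)=\langle\cL u-\cL v,w\rangle<\infty$. Since $k\ge(p-1)|(u+v)(x)-(u+v)(y)|^{p-2}k_0$, H\"older's inequality gives $[\varphi]^2\le\gamma\,\cE(\varphi)[u+v]^{2-p}$. By \eqref{secant} and Fubini's theorem, $\langle\cL u-\cL v,\varphi\rangle=\int C_I(w,\varphi)\,d\nu$.
\end{proof}

\begin{lemma}\label{mass}
{\rm (Mass comparison)} Let $u,v$ be solutions in $\Omega_1\subseteq\Omega_2$ with data in $\cR$. If $M_{u_0}\le M_{v_0}$, then $M_{u(t)}\le M_{v(t)}$ for all $t$.
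\end{lemma}
\begin{proof}
Let $\varphi(t)$ be the $L^2$-projection of $w(t)=u(t)-v(t)$ onto $\cR$. Then $\|\varphi\|_2$ is the distance of $w$ from the polar cone $\{M_w\le0\}$. Since $w\le0$ outside $\Omega_1$, minimality gives $\varphi=0$ there. Replacing $\varphi$ on $I$ by its mean gives some $\psi\in\cR$, and $C_I(w-\varphi,\varphi)=\int(w-\varphi)(\varphi-\psi)\ge0$. By Lemma \ref{test}, $\frac12\frac d{dt}\|\varphi\|_2^2=\int w_t\varphi\le0$.
\end{proof}

\section{One-crossing principle}\label{sec3}

In the volume variable, $w\in\cC$ means that $w\le\bar w$ in $(0,R)$ and $w\le0$ in $(R,\infty)$, for some $R\in[0,\infty]$. Let $\delta(w)$ be the $L^2$-distance of $w$ from $\cC$. For functions in $L^2$ we have $m\bar f^2\to0$ at $0$ and $\infty$, and
\begin{equation}\label{iso}
\bar f'=\frac{f-\bar f}m,\qquad f_1f_2=(f_1-\bar f_1)(f_2-\bar f_2)+(m\bar f_1\bar f_2)'.
\end{equation}
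For $a\in[0,\infty]$ set
\[H_af(m)=f(m)-\one_{(0,a)}(m)\int_m^af(x)\,\frac{dx}x.\]
In $(0,a)$ we have $\overline{H_af}(m)=-\int_m^af\,dx/x$. So \eqref{iso} shows that $H_a$ is an isometry of $L^2$, which for $a=\infty$ is a classical property of Hardy's operator.

\begin{lemma}\label{near}
Let $w\in L^2$. There exists $a\in[0,\infty]$, with $M_w(a)=0$ if $a<\infty$, for which the following holds. Let $g,h$ be the positive and negative parts of $w-\bar w\one_{(0,a)}$, and let $d=H_ag$. Then:
\begin{enumerate}
\item $w-d=-H_ah\in\cC$, $\ \delta(w)^2=\|d\|_2^2=\|g\|_2^2=\int wd$, and $\|w\|_2^2=\|g\|_2^2+\|h\|_2^2$;
\item $C_I(w-d,d)\ge x^2y^{-3}\int_Ig\int_Ih$ for all $I=(x,y)$;
\item if $w\le0$ in $(K,\infty)$, then $g=d=0$ and $h\ge-w$ there.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a$ minimize on $[0,\infty]$ the continuous function
\[V(R)=\int_0^R(w-\bar w)_+^2+\int_R^\infty w_+^2.\]
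We have $V'\le0$ where $\bar w>0$, and $V'\ge0$ where $\bar w<0$. So we may move $a$ to a zero of $M_w$ or to $\infty$. Then $w=H_a(g-h)$ by \eqref{iso}, and $-H_ah\in\cC$. If $z\in\cC$ has parameter $R$, then \eqref{iso} applied to $w-z$ gives $\|w-z\|_2^2\ge V(R)\ge V(a)=\|g\|_2^2$. Since $H_a$ is an isometry and $gh=0$, (i) follows.

In (ii) we may assume $x>0$, by continuity. Replacing $a$ in the definition of $H_a$ by the nearest point of $[x,y]$ changes $H_af$ on $I$ by a constant only. So let $x\le a\le y$, and put $P_f=\int_x^af\,dm/m$, $R_f=\int_a^yf$. Then $\int_IH_af=R_f+xP_f$, while \eqref{iso} gives $\int_IH_ag\,H_ah=-xP_gP_h$. Therefore
\[C_I(w-d,d)=xP_gP_h+\frac{(R_g+xP_g)(R_h+xP_h)}{y-x}.\]
It remains to note that $R_f+xP_f\ge\frac xy\int_If$ for $f\ge0$.

Claim (iii) is clear in $(\max\{a,K\},\infty)$. If $a>K$, then $V'=g^2$ in $(K,a)$, so $g=0$ there by minimality. Thus $\bar w$ decreases to $0$ in $(K,a)$, and $h=\bar w-w\ge-w$.
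\end{proof}

In particular $\cC$ is closed, and $w\in\cC$ if and only if for some $a\in[0,\infty]$
\begin{equation}\label{char}
\bar w\ge0\text{ is non-increasing in }(0,a),\qquad M_w\le0\text{ is non-increasing in }(a,\infty).
\end{equation}
We record two consequences. If both $w$ and $-w$ are in $\cC$, then $M_w$ has one sign, and hence so has $w$. If $f_1,f_2\in\cR$ and $\varrho=M_{f_1}/M_{f_2}$ is non-increasing, then $w=f_1-f_2\in\cC$, because $\bar w=(\varrho-1)\bar f_2$ and $M_w=(\varrho-1)M_{f_2}$.

\begin{proof}[Proof of Theorem \ref{cross}]
Let $w=u-v$. The function $\delta(w(t))$ is continuous, and locally Lipschitz for $t>0$. Fix a time $t$ at which it and $w$ are differentiable and the equations hold. Let $d$ be associated with $w(t)$. It vanishes outside $\Omega_1$ by Lemma \ref{near} (iii). We have $\delta(w(t'))\le\|w(t')-w(t)+d\|_2$, with equality at $t'=t$. So Lemmas \ref{test} and \ref{near} (ii) give
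\begin{equation}\label{diss}
\tfrac12\tfrac d{dt}\delta(w)^2=\int w_t\,d=-\langle\cL u-\cL v,d\rangle\le0.
\end{equation}
This proves both assertions.
\end{proof}

Near the cone, the dissipation in \eqref{diss} is much larger than $\delta^2$.

\begin{lemma}\label{coer}
Let $u,v\in\cR$ with $[u],[v]<\infty$ and $u,v\le K$. Let $g,h,d$ and $\delta$ be associated with $w=u-v$. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p<p_*$, $u,v\in\cR_K$, and $\eta=\|h\|_2$;
\item $u=0$ in $(K,\infty)$, and $\eta=\|h\|_{L^2(0,2K)}$.
\end{enumerate}
There exist $c,\iota>0$, depending only on $N,p,s,K$, such that $\delta\le c\eta^{22}$ implies
\[\cD:=\langle\cL u-\cL v,d\rangle\ge c\,\delta^{2-\iota}.\]
\end{lemma}
\begin{proof}
We have $\cE(d)\le\cD$, $k\ge ck_0$, and $g\le|d|+|\bar d|$. The inequalities of Hardy and Sobolev give
\begin{equation}\label{co1}
\|g\|_{2^\sharp}^2\le\gamma\|d\|_{2^\sharp}^2\le\gamma\cD.
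\end{equation}
In case (a) let $\varkappa=(2-p)\theta=2-p-ps/N\in(0,1)$. Since $u,v\le K/m$, we have $k(x,y)\ge cx^{2-p}y^{-1-ps/N}$ for $x<y$. So, for some $\lambda\in(2,4)$, the function $e=d-d(\lambda\,\cdot)$ satisfies $\int m^\varkappa e^2\le\gamma\cE(d)$. Now $d=\sum_{j\ge0}e(\lambda^j\cdot)$ in $L^2$, and the weighted norms of the terms decay geometrically. With the weighted Hardy inequality, valid for $\varkappa<1$, we get
\begin{equation}\label{co2}
\int m^\varkappa g^2\le\gamma\int m^\varkappa d^2\le\gamma\cD.
\end{equation}
Let $\delta>0$, $\rho=\delta^{-1/11}$ and $I_\rho=(1/\rho,\rho)$. We have $h\le2K$, and also $h\le2K/m$ in case (a). Thus $\eta\le\gamma$. If $c$ is small, then $\rho\ge c^{-1/11}\eta^{-2}\ge2K$, and
\[c^{-1/11}\rho^{-1}\le\eta^2\le\gamma\rho^{-1}+2K\int_{I_\rho}h,\qquad\text{whence}\qquad\int_{I_\rho}h\ge\rho^{-1}.\]
By Lemmas \ref{rep}, \ref{test} and \ref{near} (ii), $\gamma\cD\ge\rho^{-8}\int_{I_\rho}g\int_{I_\rho}h$. Hence $\int_{I_\rho}g\le\gamma\rho^9\cD$.

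Split $\int g^2$ into three parts. The set $(0,1/\rho)\cup\{g>\rho\delta\}$ has measure at most $2/\rho$, so it contributes at most $\gamma\rho^{-ps/N}\cD$ by \eqref{co1}. The half-line $(\rho,\infty)$ contributes at most $\gamma\rho^{-\varkappa}\cD$ in case (a), by \eqref{co2}, and nothing in case (b). The rest contributes at most $\rho\delta\int_{I_\rho}g\le\gamma\rho^{-1}\cD$. Therefore $\delta^2\le\gamma\delta^\iota\cD$ for some $\iota>0$.
\end{proof}

\begin{proposition}\label{enter}
{\rm (Entering the cone)} Let $p<p_*$, $K\ge1$, $t>0$. There exists $\gamma$ such that for all $f_1,f_2\in\cR_K$
\[\text{either}\quad S_tf_1-S_tf_2\in\cC,\qquad\text{or}\quad\|S_tf_1-S_tf_2\|_2\le\gamma\,\delta(f_1-f_2)^{1/22}.\]
\end{proposition}
\begin{proof}
Let $w$ be the difference of the solutions. Both $\|w\|_2$ and $\delta(w)$ are non-increasing, and $\|w\|_2\le2K$. Suppose $\delta(w(0))\le c'\|w(t)\|_2^{22}$ with $c'$ small. Then $\|h\|_2\ge\|w(t)\|_2/2$ at all times in $(0,t)$, so Lemma \ref{coer} (a) applies. By \eqref{diss}, $(\delta^\iota)'\le-c$ as long as $\delta>0$. If $c'$ is small enough, $\delta$ vanishes before time $t$.
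\end{proof}

\section{Compactness near the extinction time}\label{sec4}

In this section and the next, $p<p_*$. We use the rescaled flow
\[\Sigma_\tau^\Omega f=e^{\mu\tau}S^\Omega_{1-e^{-\tau}}f,\]
which is the semigroup of $v_\tau+(-\Delta)_p^sv=\mu v$. Before extinction, $T_\Omega(\Sigma_\tau^\Omega f)-1=e^\tau(T_\Omega(f)-1)$. So the condition $T_\Omega=1$ is preserved. In $\R^N$ the flow commutes with $D_\lambda$.

For a continuous concave function $M$ on $[0,\infty)$, define the flux
\[\Phi[M](m)=2\int_0^m\int_m^\infty(M'(x)-M'(y))^{p-1}k_0(x,y)\,dy\,dx.\]
It does not change when an affine function is added to $M$. Let $W=M_1-M_2$, and let $\nu$ be associated with $M_1',M_2'$. Where both fluxes are finite, \eqref{secant} and Lemma \ref{rep} give
\begin{equation}\label{chord}
\Phi[M_1](m)-\Phi[M_2](m)=\int_{I=(x,y)\ni m}\Big[W(m)-\frac{y-m}{y-x}W(x)-\frac{m-x}{y-x}W(y)\Big]d\nu.
\end{equation}
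The flux of $m^\theta$ is finite and, by scaling, is a multiple of $m^\theta$. Choose $M_*=A_*m^\theta$, $A_*>0$, with $\Phi[M_*]=\mu M_*$. This is the mass of the singular solution of \cite{V1}. We measure solutions against it by setting
\[Y_f(\xi)=\frac{M_f(m)}{M_*(m)},\qquad\xi=\log m.\]
By H\"older's inequality $Y_f\le\|f\|_q/A_*$. By density, $Y_f\to0$ as $|\xi|\to\infty$, uniformly for $f$ in compact subsets of $L^q$. Given $v=\Sigma_\tau^\Omega f$ with $f\in\cR$, we write $M(m,\tau)$ and $Y(\xi,\tau)$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{bar}
{\rm (Barriers)}
\begin{enumerate}
\item For a.e.\ $\tau$, $M_\tau=\mu M-\Phi[M]$ a.e.\ in $(0,|\Omega|)$.
\item Let $\widetilde M\ge0$ be concave in $m$ with finite flux, and let $\widetilde M,\widetilde M_\tau$ be continuous in $[0,\infty)\times[0,\tau_1]$. If $\widetilde M_\tau\ge\mu\widetilde M-\Phi[\widetilde M]$ and $M\le\widetilde M$ at $\tau=0$, then $M\le\widetilde M$ up to $\tau_1$.
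\item Let $T_\Omega(f)=1$. Then $Y\le\bar y$, with $\bar y$ depending only on $N,p,s$. For each $y_0>1$ there is $L(y_0)$ such that, at each time, every interval of length $L(y_0)$ contains a point $\xi$ with $Y\le y_0$.
\end{enumerate}
\end{lemma}

The function $y(\sigma;y_0)=\big(1+(y_0^{2-p}-1)e^\sigma\big)_+^\mu$ solves $y'=\mu(y-y^{p-1})$. So $y(\sigma;y_0)M_*+e^{\mu\sigma}(c_0+c_1m)$ is a barrier for all $c_0,c_1\ge0$. Since $M/m$ is non-increasing and $M$ is non-decreasing, we obtain, for all $\xi\in\R$ and $\sigma\ge0$,
\begin{align}
Y(\cdot,\tau)\le y_0\text{ in }(-\infty,\xi_1]&\ \Longrightarrow\ Y(\xi,\tau+\sigma)\le y(\sigma;y_0)+y_0e^{\mu\sigma}e^{(1-\theta)(\xi-\xi_1)},\label{left}\\
Y(\cdot,\tau)\le y_0\text{ in }[\xi_2,\infty)&\ \Longrightarrow\ Y(\xi,\tau+\sigma)\le y(\sigma;y_0)+y_0e^{\mu\sigma}e^{-\theta(\xi-\xi_2)}.\label{right}
\end{align}

\begin{lemma}\label{time}
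Let $f\in\cR\cap L^q$ vanish outside $\Omega$.
\begin{enumerate}
\item $T_\Omega(f)^\mu\le\sup Y_f\le\gamma\|f\|_q\le\gamma\|f\|_\infty^\theta\|f\|_1^{1-\theta}$.
\item For $t>0$ we have $S_t^\Omega f\in\cR_K$, with $K$ uniform for $f$ in compact subsets of $L^q$.
\item If $f_n\in\cR_K$ vanishes outside $\Omega_n$, $f_n\to f$ in $L^2$ and $|\Omega_n|\to\infty$ (possibly $\Omega_n=\R^N$), then $T_{\Omega_n}(f_n)\to T(f)$.
\item Let $f_1,f_2\in\cR_K$, $\Omega_1\subseteq\Omega_2$, $T_{\Omega_i}(f_i)=1$, and $f_1-f_2\in\cC$. Then $\|f_1\|_\infty\ge\|f_2\|_\infty$. If $\Omega_1=\Omega_2$, then also $\|f_1\|_1\le\|f_2\|_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y_0<1$, then $y(\sigma;y_0)=0$ as soon as $1-e^{-\sigma}\ge y_0^{2-p}$. This gives (i) by homogeneity. It gives (ii) by \eqref{left} and \eqref{right} with $y_0$ small.

(iii) By contraction and Proposition \ref{basic} (ii), $S_t^{\Omega_n}f_n\to S_tf$ in $L^2$, and hence in $L^q$. Use this for $t<T(f)$, and together with (i) for $t=T(f)$.

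(iv) Let $w=f_1-f_2$. If $\|f_1\|_\infty<\|f_2\|_\infty$, then $a=0$ in \eqref{char}, so $-M_w\ge c\min\{m,1\}$. Hence $M_{f_2}\ge(1+c)M_{f_1}$, and Lemma \ref{mass} gives $T_{\Omega_2}(f_2)>1$, a contradiction. If $\|f_1\|_1>\|f_2\|_1$, then $a=\infty$ and $M_w\ge c\min\{m,1\}$. We conclude in the same way.
\end{proof}

Let $T_\Omega(f)=1$. We call $f$, or $v=\Sigma_\tau^\Omega f$, \emph{tight} if $\|v(\tau)\|_\infty^\theta\|v(\tau)\|_1^{1-\theta}$ is bounded for large $\tau$. Equivalently, $v$ has a \emph{frame}: a function $\ell(\tau)>0$ such that $D_{\ell(\tau)}v(\tau)$ lies in a fixed $\cR_K$ for large $\tau$. By Lemma \ref{time} (i), both norms of $D_{\ell(\tau)}v(\tau)$ are then bounded below. So frames are unique up to factors bounded above and below. In particular $\ell(\tau+\sigma)$ and $\ell(\tau)$ are comparable for bounded $\sigma$.

We say that $f\in\cR\cap L^q$ is \emph{of concave type} if $\log M_f$ is concave in $\log m$. By the remark after \eqref{char}, then
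\begin{equation}\label{self}
AD_\lambda f-f\in\cC\qquad\text{for all }A>0,\ \lambda\ge1.
\end{equation}

\begin{proposition}\label{tight}
If $f$ is of concave type and $T_\Omega(f)=1$, then $f$ is tight.
\end{proposition}
\begin{proof}
Let $\eps\in(0,1/2)$ be fixed in Step 1. Let $[\xi_1,\xi_2]$ be the smallest closed interval containing $\{Y(\cdot,\tau)>1-\eps\}$, and let $\omega(\tau)$ be its length. This set is bounded, and nonempty by Lemma \ref{time} (i).

\emph{Step 1. There are $\sigma_0,\eps>0$ such that $Y(\cdot,\tau)\le1+\eps^2$ implies $\omega(\tau+\sigma_0)\le\omega(\tau)$.}
Let $\zeta=\zeta(\xi)$ have small $C^2$-norm. Then $|(M_*\zeta)''|\le\gamma\|\zeta\|_{C^2}|M_*''|$, with primes denoting derivatives in $m$. So $\widetilde M=M_*(1+\zeta)$ is concave, and the integrand of $\Phi$ has a uniform Taylor expansion. Its linear part is given by the right side of \eqref{chord}, with $W=M_*\zeta$ and $\nu$ associated with $M_*',M_*'$. Therefore
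\begin{equation}\label{lin}
\mu\widetilde M-\Phi[\widetilde M]=M_*\big(\zeta+\cG\zeta+O(\|\zeta\|_{C^2}^2)\big),
\end{equation}
where, writing $\zeta$ as a function of the volume,
\[\cG\zeta(m)=\int_{I=(x,y)\ni m}\Big[\frac{y-m}{y-x}\frac{M_*(x)}{M_*(m)}(\zeta(x)-\zeta(m))+\frac{m-x}{y-x}\frac{M_*(y)}{M_*(m)}(\zeta(y)-\zeta(m))\Big]d\nu.\]
The integral converges absolutely and is bounded by $\gamma\|\zeta\|_{C^2}$. By scaling, $\cG$ commutes with translations in $\xi$. The weights in the bracket define a nonzero jump measure. Applying $\cG$ to $1-e^{-\xi^2}$ at $\xi=0$ shows that this measure integrates $\min\{1,\xi^2\}$. So $\cG$ has the L\'evy--Khintchine form, and generates a non-deterministic L\'evy process $X_\sigma$ on $\R$.

The concentration function of a non-degenerate random walk tends to zero, so $\sup_b\mathbb P(|X_n-b|\le1)\to0$. Hence we can fix $\sigma_0\ge\log8$ and a median $b$ of $X_{\sigma_0}$ such that
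\[\mathbb P(X_{\sigma_0}\le b-1)\ge\tfrac14,\qquad\mathbb P(X_{\sigma_0}\ge b+1)\ge\tfrac14.\]
Let $\chi:\R\to[0,1]$ be smooth, with universal bounds on its derivatives, equal to $0$ in $[\xi_1,\xi_2]$ and to $1$ outside $(\xi_1-1,\xi_2+1)$. Then $z(\xi,\sigma)=e^\sigma\mathbb E\chi(\xi+X_\sigma)$ solves $z_\sigma=z+\cG z$, and $z(\cdot,\sigma_0)\ge2$ outside $(\xi_1-b,\xi_2-b)$. Put
\[\zeta=-\eps z+\eps^2e^{\Gamma\sigma},\qquad0\le\sigma\le\sigma_0.\]
Then $\zeta_\sigma-\zeta-\cG\zeta\ge(\Gamma-1)\eps^2$ for $\Gamma>1$. If $\eps\le e^{-\Gamma\sigma_0}$, then $\|\zeta\|_{C^2}\le\gamma\eps$, with $\gamma$ independent of $\Gamma$. Choose $\Gamma$ large and then $\eps$ small. By \eqref{lin}, $M_*(1+\zeta)$ is an upper barrier, and $Y(\cdot,\tau)\le1+\zeta(\cdot,0)$. Hence $Y(\cdot,\tau+\sigma_0)\le1-\eps$ outside $(\xi_1-b,\xi_2-b)$.

\emph{Step 2. There is $\omega_0$ such that, for large $\tau$, $\sup Y(\cdot,\tau)>y_1:=1+\eps^2$ implies $\omega(\tau)\le\omega_0$.}
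By \eqref{scal}, \eqref{self} and Theorem \ref{cross}, for all $\tau_1,\tau_2>0$ and $l\ge0$ the function
\begin{equation}\label{pattern}
\xi\mapsto(e^{\tau_1}-1)^{-\mu}Y(\xi+l,\tau_1)-(e^{\tau_2}-1)^{-\mu}Y(\xi,\tau_2)
\end{equation}
is non-negative to the left of some point of $[-\infty,\infty]$, and non-positive to its right. Define $\sigma$ by $e^{\mu\sigma}=y_1^{1/3}$, and let $\tau'=\tau-\sigma$. For large $\tau$,
\[\varrho:=\Big(\frac{e^\tau-1}{e^{\tau'}-1}\Big)^\mu\in\big[e^{\mu\sigma},\sqrt{y_1}\,\big].\]
Let $Y(\xi_0,\tau)>y_1$ and $L=L(\sqrt{y_1})$. By Lemma \ref{bar} (iii), there is $l\in[0,L]$ with $\varrho Y(\xi_0+l,\tau')<Y(\xi_0,\tau)$. By \eqref{pattern}, $\varrho Y(\xi+l,\tau')\le Y(\xi,\tau)$ for all $\xi\ge\xi_0$. Put $Z(\xi)=\sup_{[\xi,\infty)}Y(\cdot,\tau)\le\bar y$. For $\xi\ge\xi_0$, we have $Y(\cdot,\tau')\le e^{-\mu\sigma}Z(\xi)$ in $[\xi+L,\infty)$. So \eqref{right} gives
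\[Z(\xi+L+L')\le\big(Z(\xi)^{2-p}-(e^\sigma-1)\big)_+^\mu+\bar ye^{-\theta L'}\qquad(L'>0).\]
Fix $L'$ large. Then $Z$ drops by a fixed amount at each such step, as long as $Z\ge1/2$. Thus $Y(\cdot,\tau)\le1/2$ in $[\xi_0+\gamma,\infty)$.

On the left, choose $l\in[0,L]$ with $\varrho Y(\xi_0-l,\tau')<Y(\xi_0,\tau)$. Exchanging the times in \eqref{pattern} gives $\varrho Y(\xi-l,\tau')\le Y(\xi,\tau)$ for $\xi\le\xi_0$. We conclude as before, using \eqref{left}.

\emph{Step 3.} Since $y(\sigma_0;1-\eps)<1-\eps$, \eqref{left} and \eqref{right} give $\omega(\tau+\sigma_0)\le\omega(\tau)+\gamma$ in all cases. With Steps 1 and 2, $\omega(\tau+\sigma_0)\le\max\{\omega(\tau),\omega_0+\gamma\}$ for large $\tau$. So the sequence $\omega(n\sigma_0)$ is bounded. Let $\sigma_1$ be the time at which $y(\cdot;1-\eps)$ vanishes. For $\tau=n\sigma_0$ and $\sigma\in[\sigma_1,\sigma_1+\sigma_0]$, the same two inequalities give
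\[\|v(\tau+\sigma)\|_\infty\le\gamma e^{-(1-\theta)\xi_1},\qquad\|v(\tau+\sigma)\|_1\le\gamma e^{\theta\xi_2}.\]
Hence $\|v\|_\infty^\theta\|v\|_1^{1-\theta}\le\gamma e^{\theta(1-\theta)\omega(n\sigma_0)}$ at those times, and they cover a half-line.
\end{proof}

\section{Extinction in the whole space}\label{sec5}

Here $\Omega=\R^N$, and all data are in $\cR\cap L^q$ with extinction time $1$. For tight $f,g$ we write $f\sim g$ if they have a common frame $\ell$ and, for some $\lambda>0$,
\[\big\|D_{\ell(\tau)}(D_\lambda\Sigma_\tau f-\Sigma_\tau g)\big\|_2\to0\quad\text{as }\tau\to\infty.\]
This is an equivalence relation. Moreover $f\sim D_\lambda f$, and $f\sim g$ is equivalent to $\Sigma_\sigma f\sim\Sigma_\sigma g$.

\begin{lemma}\label{sync}
{\rm (Synchronization)} If $f,g$ have a common frame and $D_\lambda\Sigma_\tau f-\Sigma_\tau g\in\cC$ for some $\lambda,\tau$, then $f\sim g$.
\end{lemma}
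\begin{proof}
Let $w_\lambda(\tau)=D_{\ell(\tau)}(D_\lambda\Sigma_\tau f-\Sigma_\tau g)$. Let $\Lambda$ be the set of $\lambda$ such that $w_\lambda(\tau)\in\cC$ for some $\tau$, and hence for all larger $\tau$. By Lemma \ref{time} (iv), $\lambda_*=\inf\Lambda>0$. Take $\lambda'<\lambda_*\le\lambda''$ close to $\lambda_*$, with $\lambda''\in\Lambda$. For large $\tau$,
\[\delta(w_{\lambda'}(\tau))\le\|w_{\lambda'}(\tau)-w_{\lambda''}(\tau)\|_2\le e:=\sup_{\varphi\in\cR_K}\|D_{\lambda'}\varphi-D_{\lambda''}\varphi\|_2.\]
Since $\lambda'\notin\Lambda$, the second alternative of Proposition \ref{enter} holds. So $\|w_{\lambda'}(\tau+1)\|_2\le\gamma e^{1/22}$ for large $\tau$. By compactness of $\cR_K$, $D_\lambda\varphi$ is continuous in $\lambda$, uniformly for $\varphi\in\cR_K$. Letting $\lambda',\lambda''\to\lambda_*$, we find $w_{\lambda_*}(\tau)\to0$.
\end{proof}

\begin{lemma}\label{stab}
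Let $f\in\cR_K$ be tight, with $D_2f-f\in\cC$. Then every $g\in\cR_K$ with $T(g)=1$ and $\|g-f\|_2$ small enough is tight, and $g\sim f$.
\end{lemma}
\begin{proof}
Both $D_2f-g$ and $g-D_{1/2}f$ are within $\|g-f\|_2$ of $\cC$. The bounded nonzero function $\Sigma_1f$ differs from its dilations. So, for $g$ close to $f$, the second alternative of Proposition \ref{enter} is excluded. Hence, for all $\tau\ge1$,
\[D_2\Sigma_\tau f-\Sigma_\tau g\in\cC,\qquad\Sigma_\tau g-D_{1/2}\Sigma_\tau f\in\cC.\]
By Lemma \ref{time} (iv), a frame for $f$ is a frame for $g$. Now apply Lemma \ref{sync}.
\end{proof}

\begin{lemma}\label{exist}
If $f$ is of concave type, there exist $\kappa\in\R$, $K\ge1$ and $F\in\cR_K$ with $T(F)=1$, such that $f\sim F$ and
\begin{equation}\label{wave}
\Sigma_\tau F=D_{e^{\kappa\tau}}F\quad(\tau\ge0),\qquad D_\lambda F-F\in\cC\quad(\lambda\ge1).
\end{equation}
\end{lemma}
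\begin{proof}
By Proposition \ref{tight}, $v=\Sigma_\tau f$ has a frame $\ell$. By \eqref{self} and Theorem \ref{cross}, $D_\lambda v-v\in\cC$ for $\lambda\ge1$. Let $F$ be the $L^2$-limit of $D_{\ell(\tau_n)}v(\tau_n)$ along some $\tau_n\to\infty$. Then $T(F)=1$ by Lemma \ref{time} (iii), and the second part of \eqref{wave} holds.

Lemma \ref{stab} gives $v(1+\sigma)\sim v(1)$ for all small $\sigma>0$. That is,
\[\big\|D_{\ell(\tau)}\big(v(\tau+\sigma)-D_{\lambda(\sigma)}v(\tau)\big)\big\|_2\to0\]
for some $\lambda(\sigma)>0$. Passing to the limit along $\tau_n$, we get $\Sigma_\sigma F=D_{\lambda(\sigma)}F$. By the semigroup property this extends to all $\sigma\ge0$, with $\lambda$ multiplicative. Since $\lambda(\sigma)^{1-\theta}=\|\Sigma_\sigma F\|_\infty/\|F\|_\infty$ is locally bounded, $\lambda(\sigma)=e^{\kappa\sigma}$. Finally, Lemma \ref{stab} applied to $F$ gives $v(\tau_n)\sim F\sim\Sigma_{\tau_n}F$ for large $n$. So $f\sim F$.
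\end{proof}

General data will be trapped by the data of concave type defined by
\begin{equation}\label{family}
M_f=c_f\min\big\{(m/R)^{\theta_1},(m/R)^{\theta_2}\big\},\qquad0\le\theta_2<\min\{\theta,\tfrac12\},\quad\max\{\theta,\tfrac12\}<\theta_1\le1.
\end{equation}
The constant $c_f$ is fixed by $T_\Omega(f)=1$, where $\Omega$ may be a ball if $\theta_2=0$ and $R\le|\Omega|$. By Lemma \ref{time} (i), $c_f\ge A_*R^\theta$. Denote by $f^+$ such a datum with $\theta_1<1$, $\theta_2=0$ and $R$ small, and by $f^-$ one with $\theta_1=1$, $\theta_2>0$ and $R$ large. Given $K$, we can choose these radii so that
\begin{equation}\label{trap}
f^+-g\in\cC,\qquad g-f^-\in\cC\qquad\text{for all }g\in\cR_K.
\end{equation}
Indeed, $f^+$ vanishes in $(R,\infty)$, while in $(0,R)$ we have $\overline{f^+}-f^+\ge(1-\theta_1)A_*R^{\theta-1}\ge K\ge\bar g-g$. Similarly, $f^-$ is constant in $(0,R)$, while in $(R,\infty)$ we have $f^-\ge\theta_2A_*R^\theta/m\ge K/m\ge g$.

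\begin{proof}[Proof of Theorems \ref{prof} and \ref{whole}]
\emph{Convergence.} The family \eqref{family} with $R=1$ depends continuously on $(\theta_1,\theta_2)$ in $L^2\cap L^q$. Here the continuity of $c_f$ follows from Lemma \ref{time} (ii), (iii). Lemma \ref{stab}, applied at time $\tau=1$, shows that nearby parameters give equivalent data. The parameter set is connected, and changing $R$ is a dilation. So all data \eqref{family} are equivalent to one $F$ satisfying \eqref{wave}. We dilate $F$ so that $\|F\|_\infty=1$. All these data have the frame $e^{-\kappa\tau}$.

Let now $T(u_0)=1$. By Lemma \ref{time} (ii), $g=\Sigma_1u_0$ lies in some $\cR_K$. By \eqref{trap}, Theorem \ref{cross} and Lemma \ref{time} (iv),
\[\|\Sigma_\tau g\|_\infty\le\|\Sigma_\tau f^+\|_\infty,\qquad\|\Sigma_\tau g\|_1\le\|\Sigma_\tau f^-\|_1.\]
So $e^{-\kappa\tau}$ is a frame for $g$, and Lemma \ref{sync} gives $g\sim f^+\sim F$. Hence $D_{e^{-\kappa\tau}}\Sigma_\tau u_0$ converges in $L^2$ to a dilation of $F$. It is bounded in $L^\infty$, so the convergence is uniform by Proposition \ref{basic} (i). Set $\beta=\kappa/N$ and $\alpha=\mu(1-ps\beta)$. Then \eqref{line} holds, $S_tF=U(t)$, and we have proved \eqref{conv} for $T=1$. The general case follows from \eqref{scal}.

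\emph{Uniqueness.} Let $(\alpha',\beta',F')$ be another triple. Since $\Sigma_\tau F'$ is a dilation of $F'$, its finite extinction time does not depend on $\tau$. This forces $T(F')=1$. Applying \eqref{conv} to $F'$ gives $\alpha'=\alpha$, $A=1$ and $F'=F$.

\emph{Properties of $F$.} Proposition \ref{basic} (i), applied to $F$ and its translates, shows that $F$ is uniformly continuous. It also shows that $t\mapsto S_tF$ is continuous in $L^\infty$ at $t=1$, so $\alpha>0$. Suppose $F$ had compact support. Then $\mu M-M_\tau$ would be constant for large $m$, while $\Phi[M]$ is strictly decreasing beyond the support. This contradicts Lemma \ref{bar} (i). So $F>0$.

\emph{The sign of $\beta$.} Along $U$, the quotient $Q$ is a multiple of $(1-t)^{-\beta\lambda_2/2}$. By Proposition \ref{basic} (iv), $\beta\lambda_2\le0$, and $\beta=0$ if $\lambda_2=0$. Conversely, let $\beta=0$. Then $\cL F=\mu F$ and $[F]^p=\mu\|F\|_2^2$. For $G(x)=F(\lambda x)$, convexity gives
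\[\tfrac1p[G]^p-\tfrac1p[F]^p\ge\mu\int F(G-F)=\tfrac\mu2\big(\|G\|_2^2-\|F\|_2^2-\|G-F\|_2^2\big).\]
Since $F$ and $G$ are ordered, $\|G-F\|_2^2\le|1-\lambda^{-N}|\,\|F\|_1\|G-F\|_\infty=o(|\lambda-1|)$. Letting $\lambda\to1$ from both sides gives $(N-ps)/p=N/2$, that is $p=p_c$. So $\beta$ has the sign of $p_c-p$, and \eqref{line} concludes the proof.
\end{proof}

\section{Extinction in a ball}\label{sec6}

Let first $p<p_c$, so that $\kappa>0$ and $\theta>1/2$. In the self-similar variables the ball grows exponentially, and its effect on the solution is summable.

\begin{lemma}\label{shadow}
Let $p<p_c$, and let $v=\Sigma_\tau^Bf$ be tight. Then $e^{-\kappa\tau}$ is a frame for $v$, and $\hat v(\tau)=D_{e^{-\kappa\tau}}v(\tau)$ converges uniformly to a dilation of $F$.
\end{lemma}
\begin{proof}
By \eqref{trap}, $v(1)-f^-\in\cC$ for a suitable datum $f^-$ in $\R^N$. Theorem \ref{cross} and Lemma \ref{time} (iv) give $\|v(\tau+1)\|_\infty\ge\|\Sigma_\tau f^-\|_\infty\to\infty$. So a frame $\ell$ of $v$ tends to $0$. Let $g$ be the limit of $D_{\ell(\tau_n)}v(\tau_n)$ along some $\tau_n\to\infty$. Then $T(g)=1$ by Lemma \ref{time} (iii), so $g\sim F$. By Proposition \ref{basic} (ii), $D_{\ell(\tau_n)}v(\tau_n+\sigma)\to\Sigma_\sigma g$ for each $\sigma$. A diagonal argument gives $\tau_j\to\infty$ and $\ell_j\to0$ with $D_{\ell_j}v(\tau_j)\to F$ in $L^2$.

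For fixed $j$ put
\[v_n=D_{\ell_je^{-\kappa n}}v(\tau_j+n),\qquad b_n=e^{\kappa n}|B|/\ell_j,\qquad\cS=D_{e^{-\kappa}}\Sigma_1.\]
Then $v_n$ has extinction time $1$ in the ball of volume $b_n$, and $\cS$ fixes every $D_\lambda F$. If $\|v_n-F\|_2\le\eps_0$ with $\eps_0$ small, then $\|v_n\|_1$ and $\|v_n\|_\infty$ are bounded below. Tightness then gives $v_n\in\cR_K$, with $K$ independent of $n$ and of large $j$. In that case Proposition \ref{basic} (ii) yields
\[\|v_{n+1}-\cS v_n\|_2\le e_{n+1}:=\gamma b_n^{-1/2}.\]
Set also $e_0=\|v_0-F\|_2$. Then $\sum_ne_n^{1/22}\to0$ as $j\to\infty$.

Let $\gamma_0$ be the constant of Proposition \ref{enter} for the map $\cS$, on a class containing $\cR_K$ and all $D_\lambda F$ with $\lambda\in[\frac12,2]$. Call such a $\lambda$ \emph{bad} if $\|D_\lambda F-\cS v_n\|_2\le\gamma_0e_n^{1/22}$ for some $n\ge0$. Since $\|D_\lambda F\|_2=\lambda^{1/2-\theta}\|F\|_2$, the bad values have measure at most $\gamma\sum_ne_n^{1/22}$. So there are values $\lambda_j^-<1<\lambda_j^+$ which are not bad and tend to $1$.

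We claim that $\sup_n\|v_n-F\|_2\to0$ as $j\to\infty$. Otherwise, for some $\eps\le\eps_0$ and infinitely many $j$, there is a first index $n_j\ge1$ with $\|v_{n_j}-F\|_2>\eps$. For $n\le n_j$ we have
\begin{equation}\label{ind}
\delta(D_{\lambda_j^+}F-v_n)\le e_n,\qquad\delta(v_n-D_{\lambda_j^-}F)\le e_n.
\end{equation}
For $n=0$ this follows from \eqref{wave}. If it holds for some $n<n_j$, then $D_{\lambda_j^+}F-\cS v_n$ and $\cS v_n-D_{\lambda_j^-}F$ are in $\cC$, because $\lambda_j^\pm$ are not bad. This gives \eqref{ind} for $n+1$. The functions $v_{n_j}$ lie in a fixed $\cR_{K'}$. A limit point $g$ satisfies $T(g)=1$ and $\pm(F-g)\in\cC$. So $F$ and $g$ are ordered, and they have equal mass by Lemma \ref{time} (iv). Hence $g=F$, a contradiction.

Now apply Proposition \ref{basic} (i), (ii) to the data $v_n$, over rescaled times in $[1,2]$. With $c_j=\ell_je^{\kappa\tau_j}$ we get
\[\sup_{\tau\ge\tau_j+1}\|D_{c_j}\hat v(\tau)-F\|_\infty\to0\quad\text{as }j\to\infty.\]
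Comparing suprema shows that $\log c_j$ is a Cauchy sequence. If $c_j\to c_\infty$, then $\hat v(\tau)\to D_{1/c_\infty}F$ uniformly. Finally, $e^{-\kappa\tau}$ is a frame because $v_n\in\cR_K$ for all $n$ when $j$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball} {\rm (i)}]
Normalize $T_B(u_0)=1$, and let $g=\Sigma_1^Bu_0\in\cR_K$. Take $f^+$ as in \eqref{trap}, and let $f^0$ be a multiple of $\one_B$, both with extinction time $1$ in $B$. Then $f^+-g\in\cC$ and $g-f^0\in\cC$. Both $f^+$ and $f^0$ are of concave type. By Proposition \ref{tight} and Lemma \ref{shadow}, they have the frame $e^{-\kappa\tau}$. By Theorem \ref{cross} and Lemma \ref{time} (iv), $g$ is tight. Now Lemma \ref{shadow} gives \eqref{conv}.
\end{proof}

For $p\ge p_c$ we need to study the stationary problem
\begin{equation}\label{ell}
(-\Delta)_p^sf=\mu f\ \text{ in }\Omega,\qquad f\in L^2(\Omega),\qquad[f]<\infty.
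\end{equation}
In a ball, non-negative nonzero solutions are positive \cite[Theorem A.1]{BF}. If bounded, they are symmetric decreasing, by Lemma \ref{planes}.

\begin{lemma}\label{slide}
Let $1<p<2$. Let $f_1,f_2\in\cR$ be bounded positive solutions of \eqref{ell} in $B$ and in $\Omega$, respectively. Then $w_\lambda=f_1-D_\lambda f_2\in\cC$ for all $0<\lambda<|\Omega|/|B|$.
\end{lemma}
\begin{proof}
The function $D_\lambda f_2$ solves \eqref{ell} in a domain strictly larger than $B$. Apply Lemma \ref{near} to $w_\lambda$. Then $d$ vanishes outside $B$, and $\cD=\mu\int w_\lambda d=\mu\delta(w_\lambda)^2$. For $\lambda$ in a bounded range, Lemma \ref{coer} (b) with a fixed $K\ge|B|$ gives
\begin{equation}\label{gap}
\text{either}\quad\delta(w_\lambda)=0,\qquad\text{or}\quad\delta(w_\lambda)\ge c\min\{1,\eta^{22}\}.
\end{equation}
As $\lambda\to0$, we have $\delta(w_\lambda)^2\le V(|B|)\le|B|\,\|D_\lambda f_2\|_\infty^2\to0$. For small $\lambda$ this excludes $a=0$. Moreover $\bar w_\lambda\ge c$ in $(0,2|B|]$, so $a>2|B|$ and $h\ge c$ in $(|B|,2|B|)$. Thus $\eta\ge c$, and \eqref{gap} gives $\delta(w_\lambda)=0$ for small $\lambda$.

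By Lemma \ref{near} (iii), $h\ge D_\lambda f_2$ in $(|B|,\infty)$. So $\eta$ is bounded below on compact subsets of $(0,|\Omega|/|B|)$. Since $\delta(w_\lambda)$ is continuous in $\lambda$, \eqref{gap} shows that it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball} {\rm (ii), (iii)}]
For $p\ge p_c$ the Sobolev inequality bounds $Q$ from below. By Proposition \ref{basic} (iv), $T$ is finite, say $T=1$, and $Q$ decreases to some $Q_\infty>0$. So $v=\Sigma_\tau^Bu_0$ satisfies $\|v\|_2^{2-p}\to(2-p)Q_\infty$, and $[v]$ is bounded for $\tau\ge1$. Suppose $v(\tau_n)\to f$ in $L^2$, with $\tau_n\to\infty$. Then $\|\Sigma_\sigma^Bf\|_2$ is a positive constant, so $Q$ is constant along $S_t^Bf$. Hence $S_t^Bf=(1-t)_+^\mu f$, and $f$ is a positive solution of \eqref{ell}.

(ii) Suppose that $\|v(\tau_n)\|_\infty$ is bounded along some $\tau_n\to\infty$. Then $v(\tau_n)$ is precompact in $L^2$, and we obtain a bounded positive solution $f$ in $B$. For $p=p_c$, the profile $F$ solves \eqref{ell} in $\R^N$. So $f-D_\lambda F\in\cC$ for all $\lambda>0$, by Lemma \ref{slide}. For large $\lambda$ we have $\|D_\lambda F\|_\infty>\|f\|_\infty$, so \eqref{char} gives $f\le D_\lambda F$. This is impossible, since $\|D_\lambda F\|_1\to0$.

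(iii) The embedding of $W_0^{s,p}(B)$ in $L^2$ is compact, so $v$ has limit points and a positive solution exists. Each solution $f$ is bounded, by Proposition \ref{basic} (iii) applied to $(1-t)_+^\mu f$. Let $f_1,f_2$ be two positive solutions. Lemma \ref{slide} with $\lambda\to1$ gives $\pm(f_1-f_2)\in\cC$. So they are ordered, say $f_1\ge f_2$. The discrete Picone inequality \cite[Proposition 4.2]{BF} gives $\langle\cL f_1,f_2^p(f_1+\eps)^{1-p}\rangle\le[f_2]^p$. As $\eps\to0$ this becomes $\int f_1^{2-p}f_2^p\le\int f_2^2$, which forces $f_1=f_2$.

Hence $v(\tau)$ converges in $L^2$ to the unique solution $f$. By Proposition \ref{basic} (iii) it is bounded in $L^\infty$ for $\tau\ge1$. By Proposition \ref{basic} (i) it converges in $L^\infty$.
\end{proof}

\appendix
\section{Two comparison arguments}\label{app}

\begin{proof}[Proof of Lemma \ref{bar}]
Work at a time at which $v$ is differentiable in $L^2$ and the equation holds. Then $P=\mu M-M_\tau$ is continuous in $m$, and constant for $m\ge|\Omega|$.

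(i) Test the equation with $\varphi(m)=\int_m^\infty\psi$, where $0\le\psi\in C_c(0,|\Omega|)$. Tonelli's theorem gives $\int\psi P=\int\psi\Phi[M]$, as claimed. By Fatou's lemma $\Phi[M]$ is lower semicontinuous, and it is non-increasing for $m\ge|\Omega|$. So $\Phi[M]\le P$ at \emph{every} $m>0$.

(ii) For $\eps>0$ let $Z(\tau)=\max_{m\ge0}\big(e^{-\mu\tau}(M-\widetilde M)-\eps m\big)$. Since $M\le\|v\|_2\sqrt m$, the maximum is attained in a bounded set. So $Z$ is continuous, and locally Lipschitz for $\tau>0$. If $Z>0$, a maximum point $m_0$ is positive, and \eqref{chord} gives $\Phi[\widetilde M](m_0)\le\Phi[M](m_0)\le P(m_0)$. So $Z'\le0$ a.e.\ on $\{Z>0\}$. Hence $Z\le0$, and we let $\eps\to0$.

(iii) Suppose that at some time, say $0$, we have $Y\ge y_0>1$ for $m\in(m_1,m_2)$, where $0<m_1<m_2\le|\Omega|$ and $m_2<\infty$. Put
\[\underline M=y(\tau;y_0)M_*-y_0e^{\mu\tau}\Big(M_*(m_1)+\frac m{m_2}M_*(m_2)\Big),\qquad W=M-\underline M.\]
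Then $\underline M_\tau=\mu\underline M-\Phi[\underline M]$. Since $y(\tau;y_0)\le y_0e^{\mu\tau}$, we have $\underline M<0$ outside $(m_1,m_2)$. Also $W\ge0$ initially, and $W$ grows linearly in $m$ at infinity.

Suppose $\min W<0$ at a given time. For small $|b|$ choose a minimum point $m_b\in(m_1,m_2)$ of $W-bm$. On $[m_1,m_2]$ we have $W''\le\gamma$ in distributions. So $W$ is differentiable at $m_b$ with $W'(m_b)=b$. For $b<b'$ we then have $m_b<m_{b'}$ and $b'-b\le\gamma(m_{b'}-m_b)$. Hence $\{m_b:|b|<b_0\}$ has positive outer measure for each $b_0>0$. So we can let $b\to0$ along values for which $P(m_b)=\Phi[M](m_b)$. By \eqref{chord}, $P(m_b)\le\Phi[\underline M](m_b)$ for these values. In the limit we find a minimum point of $W$ at which $P\le\Phi[\underline M]$, that is $(e^{-\mu\tau}W)_\tau\ge0$. As in (ii), we conclude that $W\ge0$ at all times.

Since $T_\Omega=1$, we have $e^{-\mu\tau}M\to0$ pointwise. Let $L=\log(m_2/m_1)$ and evaluate at $m=\sqrt{m_1m_2}$. We get
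\[(y_0^{2-p}-1)^\mu\le y_0\big(e^{-\theta L/2}+e^{-(1-\theta)L/2}\big).\]
This bounds $L$, and proves the second claim for intervals to the left of $\xi_\Omega=\log|\Omega|$. Since $e^{-(1-\theta)\xi}Y$ is non-increasing, the case $y_0=2$ gives $Y\le\bar y$ for $\xi\le\xi_\Omega$. For $\xi\ge\xi_\Omega$ we have $Y\le\bar ye^{-\theta(\xi-\xi_\Omega)}$. Enlarging $L(y_0)$, we cover all intervals.
\end{proof}

The last lemma is a weak form of the method of moving planes. For classical solutions see \cite{CL}.

\begin{lemma}\label{planes}
Every bounded positive solution $f$ of \eqref{ell} in $B$ is symmetric decreasing.
\end{lemma}
\begin{proof}
We return to the variable $x\in\R^N$. Let $B$ have radius $r$, and let $t\in(0,r)$. Let $x'$ be the reflection of $x$ across the boundary of $H=\{x_1>t\}$. Put $\tilde f(x)=f(x')$, $w=f-\tilde f$ and $\varphi=w_+\one_H$. By antisymmetry $[\varphi]<\infty$, and $\varphi$ is admissible in the equations of both $f$ and $\tilde f$. For $x,y\in H$ let $k_1=|x-y|^{-N-ps}$ and $k_2=|x-y'|^{-N-ps}<k_1$. Writing arguments as subscripts, we find
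\begin{align*}
\mu\|\varphi\|_2^2&=\iint_{H\times H}\big[J(f_x-f_y)-J(\tilde f_x-\tilde f_y)\big](\varphi_x-\varphi_y)(k_1-k_2)\\
&\quad+2\iint_{H\times H}\big[J(f_x-f_y)-J(\tilde f_x-f_y)+J(f_x-\tilde f_y)-J(\tilde f_x-\tilde f_y)\big]\varphi_xk_2.
\end{align*}
Since $J'\ge c$ on bounded sets, the right side is at least
\[c\iint_{H\times H}\Big(\big[(\varphi_x-\varphi_y)^2+\varphi_xw_-(y)\big](k_1-k_2)+\varphi_x^2k_2\Big).\]
The terms without $w_-$ control the squared $H^{ps/2}(\R^N)$ seminorm of $\varphi$. Therefore
\[\|\varphi\|_{2^\sharp}^2+\int_H\varphi\,G\le\gamma\|\varphi\|_2^2,\qquad G(x)=\int_Hw_-(y)\min\{1,k_1-k_2\}\,dy.\]
By H\"older's inequality, $\varphi=0$ for $t$ close to $r$. The set of $t\in(0,r)$ with $\varphi=0$ is closed. We show that it is open. At such a $t$ we have $w_-\not\equiv0$ in $H$, because $f>0$ in $B$. So $G>0$ in $H$. Suppose $t_n\to t$ with $\varphi_n\ne0$. Then $\psi_n=\varphi_n/\|\varphi_n\|_2$ is bounded in $L^{2^\sharp}(B)$, and $\int\psi_nG_n\le\gamma\|\varphi_n\|_2\to0$. Since $G_n\to G$ pointwise in $H$, $\psi_n\to0$ in measure, and hence in $L^2(B)$. This contradicts $\|\psi_n\|_2=1$. So $\varphi=0$ for all $t\in(0,r)$ and all directions, which proves the claim.
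\end{proof}

\end{document}
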